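\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Ind}{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Sequential testing under a general loss]{Bayesian sequential testing of the drift of a Brownian motion under a general loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62L10, 60G40; Secondary 62C10, 35R35}
\keywords{Bayesian analysis; sequential hypothesis testing; optimal stopping; Stefan problem}

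\begin{document}

\begin{abstract}
We consider the Bayesian problem of sequentially deciding the sign of the drift of a Brownian motion, for an arbitrary prior and a loss that depends on the drift. If the loss does not decrease with the size of the error, the optimal test stops when a loss-weighted posterior probability leaves an interval. The endpoints are real-analytic in time and, except in Wald's case, strictly monotone. They form the unique continuous solution of a pair of integral equations, on finite and infinite horizons alike. The condition on the loss is necessary as well as sufficient for the continuation region to shrink for all priors and costs, and without it the region can have disconnected sections. For every loss, monotone or not, we determine whether the region collapses in the long run and at what rate.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of sequential analysis is to decide between $H_0:B<0$ and $H_1:B\ge0$ from observations of
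\[X_t=Bt+W_t.\]
Here $W$ is a standard Brownian motion, and the unobserved drift $B$ is independent of $W$ and has prior distribution $\mu$. Observation costs $c>0$ per unit of time, and a wrong decision costs $\ell(B)$. The tester chooses when to stop, no later than a horizon $T\in(0,\infty]$, and which hypothesis to accept, so as to minimise the expected total cost.

For a two-point prior and $T=\infty$, the solution is Wald's test with constant boundaries, see \cite[Section 21]{PS}. Normal priors were studied by Chernoff \cite{C}, with $\ell(b)=|b|$, and by Bather \cite{B}. For Chernoff's problem, long-term expansions are given in \cite{BC} and an integral equation in \cite{ZM}. In discrete time, \cite{So} and \cite{BCS} give conditions under which Bayes tests continue on an interval.

General priors were treated by Ekstr\"om and Vaicenavicius \cite{EV}, for $\ell\equiv1$ and under the condition $\int e^{\ep b^2}\mu(\mathrm db)<\infty$. They proved that the optimal boundaries for the posterior probability of $H_1$ are monotone and continuous, and that for $T<\infty$ they are the unique continuous solution of two integral equations. Among the questions they left open are uniqueness for $T=\infty$ and the extension to other loss functions.

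Some progress has been made since. The volatility of the posterior mean is non-increasing in time \cite{EV2}. More generally, Bayraktar and Wang \cite{BW} show that updates of posterior expectations become less dispersed as information accumulates, and point out that this leads to monotone stopping boundaries. For a non-decreasing signed loss, that approach gives weak monotonicity of the boundaries for the posterior expectation of the signed loss. Campbell and Engelund \cite{CE} obtain $C^1$ boundaries, using \cite{DL}, and uniqueness on both horizons for a related class of problems. They require a smooth symmetric terminal cost and a volatility that factorises in time and space, which excludes the present setting.

In this article we answer the two questions from \cite{EV}. We call $\ell$ \emph{monotone} if it is non-increasing on $(-\infty,0)$ and non-decreasing on $[0,\infty)$. This covers the $0$--$1$ loss, all powers $|b|^p$ with $p>0$, asymmetric losses and indifference zones. Our underlying process is
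\[\Pi_t:=\frac{\E[\ell(B)\Ind_{\{B\ge0\}}\mid\F_t]}{\E[\ell(B)\mid\F_t]},\]
where $\F_t$ is the information carried by $X$ up to time $t$. For every prior and every monotone loss, we show that the optimal boundaries for $\Pi$ are real-analytic, strictly monotone except in Wald's case, and characterised by integral equations on every horizon (Theorem~\ref{main}). Monotonicity for $\Pi$ is stronger than monotonicity for the expected signed loss. Analyticity, strictness and infinite-horizon uniqueness go beyond \cite{EV} already for $\ell\equiv1$.

One might hope to drop the condition on $\ell$, but this is impossible. The continuation region shrinks for all priors and costs \emph{only} if $\ell$ is monotone (Theorem~\ref{necessary}), and for some losses it is not bounded by two curves at all. What survives for every loss is the long-term behaviour. Let $x_0(t)$ be the value of $X_t$ at which the two decisions are equally good. Whenever the continuation region collapses onto $x_0$, its half-width is asymptotically
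\[\frac1{4c}\,\E\big[\,|B|\,\ell(B)\mid X_t=x_0(t)\big]\]
(Theorem~\ref{asymptotics}).

As for the methods, we use the classical device of absorbing the loss into the prior, which makes the running cost depend on time and state. Values at different times are compared by the time change of \cite{JT}, used in a similar way in \cite{EKV}. Analyticity of Stefan free boundaries goes back to Friedman \cite{Fr}, and our proof uses Angenent's parameter trick \cite{An}. The uniqueness proof follows the scheme of Peskir \cite{P}. Two limitations remain: as in \cite{EV}, uniqueness is proved among continuous solutions, and for non-monotone losses we do not describe the continuation region at finite times.

Section~\ref{S2} formulates the problem and states the main theorem, and Section~\ref{S3} studies the process $\Pi$. The boundaries are analysed in Section~\ref{S4} and the integral equations in Section~\ref{S5}. Section~\ref{S6} concerns non-monotone losses, and Section~\ref{S7} the long-term asymptotics.

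\section{The testing problem and its optimal stopping form}\label{S2}

Let $\ell:\R\to[0,\infty)$ be Borel measurable, and write $\int_+$ and $\int_-$ for integrals over $[0,\infty)$ and $(-\infty,0)$. Our only standing assumption is
\begin{equation}\label{ass}
0<\int_+\ell\ud\mu<\infty,\qquad 0<\int_-\ell\ud\mu<\infty .
\end{equation}
Let $(\F_t)$ be the right-continuous filtration generated by $X$. A test is a finite stopping time $\tau\le T$ together with an $\F_\tau$-measurable $d\in\{0,1\}$. Its Bayes risk is
\[R(\tau,d):=\E\big[\ell(B)\big(\Ind_{\{d=1,B<0\}}+\Ind_{\{d=0,B\ge0\}}\big)+c\tau\big].\]
The letter $K$ denotes constants that may change from line to line.

\subsection{The value function}
For $t>0$ put $e_b(t,x):=e^{bx-b^2t/2}$ and
\[F:=\int e_b\,\mu(\mathrm db),\qquad F_\pm:=\int_\pm\ell(b)e_b\,\mu(\mathrm db),\qquad G:=F_++F_-.\]
These are positive real-analytic solutions of the backward heat equation. Given $\F_t$ and $X_t=x$, the law of $B$ is $\mu_{t,x}:=e_b(t,x)\mu(\mathrm db)/F(t,x)$, see \cite[Proposition 3.1]{EV}. Let $\P_{t,x}$ be the law of the model restarted from $X_t=x$ with this prior. The best decision is $d=\Ind_{\{F_+\ge F_-\}}$, and its posterior loss is $\gamma:=(F_+\wedge F_-)/F$. We therefore set
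\[V(t,x):=\inf_{t\le\tau\le T}\E_{t,x}\big[\gamma(\tau,X_\tau)+c(\tau-t)\big],\qquad \C:=\{V<\gamma\}.\]
Equivalently,
\begin{equation}\label{linear}
(FV)(t,x)=\inf\int\mathcal R(b)\,e_b(t,x)\,\mu(\mathrm db).
\end{equation}
Here the infimum is over tests of duration at most $T-t$ based on the increments of $X$, and $\mathcal R(b)$ is the expected cost of the test when $B=b$. Multiplying $\mu$ by a constant does not change $\C$.

\begin{lemma}\label{basic}
The function $V$ is continuous, and $\tau^*:=\inf\{s\ge t:(s,X_s)\notin\C\}$ is optimal. The process $V(s,X_s)+cs$ is a $\P_{t,x}$-submartingale, and a martingale up to $\tau^*$.
\end{lemma}

\begin{proof}
For $T<\infty$ this is standard \cite[Chapter I]{PS}, since $\gamma$ is continuous and $\gamma(s,X_s)\le\E_{t,x}[\ell(B)\mid\F_s]$. For $T=\infty$ we argue as in \cite[Theorem 4.6]{EV}. Let $V^n$ and $\tau^n$ refer to the horizon $n$. Only stopping times with $c\E_{t,x}[\tau-t]\le\E_{t,x}[\ell(B)]$ matter, and truncating such a time at $n$ costs at most $\E_{t,x}[\ell(B);\tau>n]$. Since $\mu_{t,x}\le K\mu$ locally uniformly in $(t,x)$, it follows that $V^n\downarrow V$ locally uniformly. This gives continuity and the submartingale property.

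The times $\tau^n$ increase to some $\tau'\le\tau^*$, which has finite mean and is optimal by Fatou's lemma. Letting $n\to\infty$ in $V^n(\tau^n,X_{\tau^n})=\gamma(\tau^n,X_{\tau^n})$ shows that $\tau'=\tau^*$. Optimality then gives the martingale property.
\end{proof}

\subsection{Absorbing the loss into the prior}
Define $\pi(t,x):=F_+/G$, so that $\Pi_t=\pi(t,X_t)$. Since $\partial_xF_+\ge0>\partial_xF_-$, we have $\partial_x\pi>0$. Moreover, $F_-$ tends to $\infty$ as $x\to-\infty$ and to $0$ as $x\to\infty$. Hence $\pi(t,\cdot)$ maps $\R$ onto $(0,1)$ and has a real-analytic inverse $x(t,\cdot)$. We call $x_0(t):=x(t,1/2)$ the \emph{indifference curve}. We write $\C$ for the continuation region in either system of coordinates, and $\C_t\subset(0,1)$ for its section at time $t$.

Evaluating the right-hand sides at $(t,x(t,\pi))$, define the positive real-analytic functions
\[\sigma(t,\pi):=\partial_x\pi,\qquad k(t,\pi):=cF/G,\qquad f:=k/\sigma^2 .\]
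Let $\Q_{t,\pi}$ be the law of the model restarted from $x=x(t,\pi)$ with prior proportional to $\ell\,\mu_{t,x}$. Its density with respect to $\P_{t,x}$ on $\F_s$ is $(G/F)(s,X_s)/(G/F)(t,x)$. With $g(\pi):=\pi\wedge(1-\pi)$, we obtain
\begin{equation}\label{v}
v(t,\pi):=\frac{FV}{G}(t,x(t,\pi))=\inf_{t\le\tau\le T}\E^\Q_{t,\pi}\Big[g(\Pi_\tau)+\int_t^\tau k(s,\Pi_s)\ud s\Big].
\end{equation}
Thus $\C=\{v<g\}$, and Lemma~\ref{basic} holds under $\Q$ for the process $v(s,\Pi_s)+\int_t^sk$. Under $\Q$ we have $\Pi_s=\Q(B\ge0\mid\F_s)$, so $\Pi$ is a bounded martingale with volatility $\sigma(s,\Pi_s)$. Since $X_s/s\to B$, it converges to $\Pi_\infty=\Ind_{\{B\ge0\}}$. In particular, $g(\Pi_\infty)=0$.

\begin{theorem}\label{main}
Let $\ell$ be monotone and $T\in(0,\infty]$. There are functions $b_1,b_2$ on $(0,T)$, with $0<b_1<1/2<b_2<1$, such that the following hold.
\begin{enumerate}[(i)]
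\item $\C_t=(b_1(t),b_2(t))$, and $R$ is minimised by
\[\tau^*=\inf\{t>0:\Pi_t\notin(b_1(t),b_2(t))\}\wedge T,\qquad d^*=\Ind_{\{\Pi_{\tau^*}\ge1/2\}}.\]
\item $b_1$ and $b_2$ are real-analytic. They satisfy $b_1'>0>b_2'$, unless $T=\infty$ and $\mu$ is a two-point distribution, in which case they are constant. If $T<\infty$, then $b_1(T-)=b_2(T-)=1/2$.
\item $(b_1,b_2)$ is the only pair of continuous functions $0<c_1\le1/2\le c_2<1$ on $(0,T)$ such that, for $i=1,2$ and all $t\in(0,T)$,
\begin{equation}\label{IE}
g(c_i(t))=\E^\Q_{t,c_i(t)}\Big[g(\Pi_T)+\int_t^Tk(s,\Pi_s)\Ind_{\{c_1(s)<\Pi_s<c_2(s)\}}\ud s\Big].
\end{equation}
\end{enumerate}
\end{theorem}

For $\ell\equiv1$ we have $\Q=\P$ and $k\equiv c$, and \eqref{IE} becomes the systems in \cite[Theorems 5.1 and 5.2]{EV}. The proof occupies Sections~\ref{S3}--\ref{S5}, throughout which $\ell$ is monotone.

\begin{remark}
A drift-dependent cost rate $c\,\kappa(B)$, with $\kappa$ positive and $\mu$-integrable, is covered by replacing $\mu$ and $\ell$ with $\kappa\mu$ and $\ell/\kappa$.
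\end{remark}

\section{The loss-weighted probability process}\label{S3}

\subsection{Volatility and running cost}
The inequality for $\sigma$ below is \cite[Corollary 3.8]{EV} for the prior $\ell\mu$. The same computation also handles $k$.

\begin{proposition}\label{coeff}
We have $\partial_t\sigma\le0\le\partial_tk$. Moreover, $\partial_tf>0$ everywhere, unless $\mu$ is a two-point distribution.
\end{proposition}

\begin{proof}
Fix $p\in(0,1)$ and let $\lambda:=(e_b/G)(t,x(t,p))\,\mu(\mathrm db)$. Then
\[\int_+\ell\ud\lambda=p,\quad\int_-\ell\ud\lambda=1-p,\quad k=c\lambda(\R),\quad\sigma=(1-p)\int_+b\ell\ud\lambda-p\int_-b\ell\ud\lambda.\]
We have $\partial_t\lambda=q\lambda$, where $q$ is a quadratic polynomial in $b$ with leading term $-b^2/2$. Differentiating the first two identities gives
\begin{equation}\label{orth}
\int_+q\ell\ud\lambda=\int_-q\ell\ud\lambda=0.
\end{equation}
The set $\{\ell>0\}$ meets each half-line in an interval, and by \eqref{orth} the polynomial $q$ has a zero in each of them. Thus $q(b)=(\alpha-b)(b+\beta)/2$, where $-\beta<0\le\alpha$ and $\ell(\alpha),\ell(-\beta)>0$. Using \eqref{orth} again,
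\begin{align*}
\partial_t\sigma&=-\frac{1-p}2\int_+(b-\alpha)^2(b+\beta)\ell\ud\lambda-\frac p2\int_-(b+\beta)^2(\alpha-b)\ell\ud\lambda,\\
\partial_tk&=c\int_+q\Big(1-\frac{\ell}{\ell(\alpha)}\Big)\ud\lambda+c\int_-q\Big(1-\frac{\ell}{\ell(-\beta)}\Big)\ud\lambda .
\end{align*}
All four integrands are non-negative, the last two because $\ell$ is monotone. If $\partial_t\sigma=0$, then $\ell\mu$ is carried by $\{-\beta,\alpha\}$. If also $\partial_tk=0$, then $\mu(\ell=0)=0$, since $q>0$ on $\{\ell=0\}$.
\end{proof}

\subsection{A time change}
Let $Y$ be a Brownian motion started at $\pi$, with exit time $\zeta$ from $(0,1)$, and let $\theta^t$ solve
\begin{equation}\label{clock}
\frac{\mathrm d}{\mathrm du}\theta^t_u=\sigma^{-2}(\theta^t_u,Y_u),\qquad\theta^t_0=t.
\end{equation}
By the Dambis--Dubins--Schwarz theorem, under $\Q_{t,\pi}$ we may write $\Pi_s=Y_{\langle\Pi\rangle_s}$. Since $\Pi$ stays in $(0,1)$ and converges to an endpoint, $\langle\Pi\rangle_\infty=\zeta$. The inverse of $\langle\Pi\rangle$ solves \eqref{clock}, whose solution is unique and adapted to $Y$. Hence $\theta^t$ maps $[0,\zeta)$ onto $[t,\infty)$, stopping times correspond through $\tau=\theta^t_\rho$, and
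\begin{equation}\label{tc}
v(t,\pi)=\inf_{\rho<\zeta,\ \theta^t_\rho\le T}\E\Big[g(Y_\rho)+\int_0^\rho f(\theta^t_u,Y_u)\ud u\Big].
\end{equation}
The same $Y$ can be used for all starting times $t$.

\section{The optimal stopping boundaries}\label{S4}

\subsection{The shape of the continuation region}

\begin{proposition}\label{shape}
The function $v$ is non-decreasing in $t$. Moreover, $\C_t=(b_1(t),b_2(t))$, where $b_1$ is non-decreasing, $b_2$ is non-increasing and $0<b_1<1/2<b_2<1$.
\end{proposition}

\begin{proof}
If $t<t'$, then $\theta^t<\theta^{t'}$ by uniqueness in \eqref{clock}. A time $\rho$ that is admissible for $t'$ in \eqref{tc} is therefore admissible for $t$, and it costs no more by Proposition~\ref{coeff}. So $v$ is non-decreasing in $t$, and the sections $\C_t$ shrink.

Let $\rho_\ep$ be the exit time of $Y$ from $(\pi-\ep,\pi+\ep)$, capped at a small fixed $u_0>0$. Then
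\begin{equation}\label{small}
\E[\rho_\ep]\le\ep^2,\qquad\P(\rho_\ep=u_0)\le\ep^2/u_0 .
\end{equation}
For $\pi=1/2$ this time gives $v(t,1/2)\le1/2-\ep+K\ep^2$, so $1/2\in\C_t$.

Suppose that $\pi<p<1/2$ and $p\notin\C_t$. Then $p\notin\C_s$ for all $s\ge t$, so the process started at $(t,\pi)$ is optimally stopped before it exceeds $p$. Thus $v(t,\pi)\ge\E^\Q[\Pi_{\tau^*}]=\pi$, that is, $\pi\notin\C_t$. The same holds above $1/2$, so $\C_t$ is an interval.

Finally, suppose that $b_1(t_1)=0$, and take $t<t_1$. Started from $(t,x)$ with $x<x_0(t)$, the optimal test runs until $t_1$ unless $X$ reaches the indifference curve first. As $x\to-\infty$ we have $\mu_{t,x}([0,\infty))\to0$, so the $\P_{t,x}$-probability of the latter event tends to zero. Hence $\liminf V(t,x)\ge c(t_1-t)$, which contradicts $V\le F_+/F\to0$. Similarly $b_2<1$, because $F_-/F$ and $\mu_{t,x}((-\infty,0))$ tend to zero as $x\to\infty$.
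\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{basic}, the first exit time $\tau_\ep$ from $\C$ after time $\ep$ is optimal among stopping times $\tau\ge\ep$. Any test can be delayed until $\ep$ at an extra cost of at most $c\ep$, so the risk of $\tau_\ep$ is at most $\inf R+c\ep$. Since $\tau_\ep\downarrow\tau^*$ and the posterior loss is right-continuous, Fatou's lemma shows that $\tau^*$ is optimal.
\end{proof}

\subsection{Lipschitz continuity and smooth fit}

\begin{lemma}\label{lip}
Given $0<t_0<t_1<T$, there is a constant $K$ such that, for $t\in[t_0,t_1]$, $\pi\in\C_t$ and small $h>0$,
\[0\le v(t+h,\pi)-v(t,\pi)\le Kh\,(\pi-b_1(t))(b_2(t)-\pi).\]
\end{lemma}

\begin{proof}
Fix $t_1<S_1<S_2<T$ and let $I:=[b_1(t_0),b_2(t_0)]$. For $S\in[S_1,S_2]$, let $\rho$ be the first time at which $(\theta^t,Y)$ leaves $\C$ or $\theta^t$ reaches $S$. Until then $Y$ stays in $[b_1(t),b_2(t)]\subset I$. Hence $\rho\le K$ and
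\begin{equation}\label{Erho}
\E[\rho]\le(\pi-b_1(t))(b_2(t)-\pi).
\end{equation}
By Gronwall's lemma, $0\le\theta^{t+h}-\theta^t\le K_1h$ on $[0,\rho]$ for small $h$. Apply the martingale property from time $t$ and the submartingale property from time $t+h$. On $\{\theta^t_\rho<S\}$ we have $v(\theta^{t+h}_\rho,Y_\rho)\le g(Y_\rho)=v(\theta^t_\rho,Y_\rho)$, and therefore
\begin{equation}\label{key}
v(t+h,\pi)-v(t,\pi)\le Kh\,\E[\rho]+\E\big[v(S+K_1h,Y_\rho)-v(S,Y_\rho);\,\theta^t_\rho=S\big].
\end{equation}
On the event in \eqref{key}, $Y_\rho=\Pi_S\in I$. The law of $X_S$ is a mixture of normal laws with variance $S-t\ge S_1-t_1$, so $\Pi_S$ has a density bounded by $K$ on $I$. The last term of \eqref{key} is thus at most
\[K\int_I\big(v(S+K_1h,y)-v(S,y)\big)\ud y.\]
As $v$ is bounded, the integral of this expression over $S\in[S_1,S_2]$ is at most $Kh$. Averaging \eqref{key} over $S$ shows that $v$ is locally Lipschitz in $t\in(0,T)$, uniformly in $\pi$.

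Now insert this information into \eqref{key} with $S=S_1$. The last term is at most $Kh\,\P(\theta^t_\rho=S_1)$. On that event $\rho$ is bounded below by a positive constant, so the term is at most $Kh\,\E[\rho]$. The claim follows from \eqref{Erho}.
\end{proof}

By the martingale property and interior parabolic regularity, $v$ is smooth in $\C$ and solves $v_t+\frac12\sigma^2v_{\pi\pi}+k=0$ there. With $w:=v_t\ge0$, this reads
\begin{equation}\label{pde}
v_{\pi\pi}=-2f-2w/\sigma^2\le-2f\qquad\text{in }\C.
\end{equation}

\begin{proposition}\label{fit}
The function $v(t,\cdot)$ is $C^1$, and $b_1$ and $b_2$ are locally Lipschitz. If $T<\infty$, then $b_i(T-)=1/2$.
\end{proposition}

\begin{proof}
Let $\pi=b_1(t)$. The submartingale property at $\rho_\ep$, Lemma~\ref{lip} and \eqref{small} give
\[v(t,\pi)\le\E[v(t,Y_{\rho_\ep})]+K\ep^2\le\tfrac12\big(v(t,\pi+\ep)+v(t,\pi-\ep)\big)+K\ep^2.\]
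Hence $\pi+\ep-K\ep^2\le v(t,\pi+\ep)\le\pi+\ep$. Since $v(t,\cdot)$ is concave on $\C_t$, we get $v_\pi(t,b_1(t)+)=1$. Integrating \eqref{pde} twice now yields
\[(g-v)(t,\pi)\ge\kappa\,(\pi-b_1(t))^2,\qquad b_1(t)\le\pi\le1/2,\]
with $\kappa>0$ locally uniform in $t$, and uniform up to $T$ if $T<\infty$. At $\pi=b_1(t+h)$ the left-hand side equals $v(t+h,\pi)-v(t,\pi)$, so Lemma~\ref{lip} gives $b_1(t+h)-b_1(t)\le Kh$. Taking $\pi=1/2$ and $t\uparrow T<\infty$ gives $b_1(T-)=1/2$. The upper boundary is treated in the same way.
\end{proof}

\subsection{Analyticity}
By Lemma~\ref{lip}, $w$ extends continuously by zero to the two boundaries. Differentiating \eqref{pde} gives
\begin{equation}\label{weq}
w_t+\tfrac12\sigma^2w_{\pi\pi}=(2\sigma_t/\sigma)\,w-\sigma^2f_t\qquad\text{in }\C.
\end{equation}
We shall see that $(w,b_1,b_2)$ solves a Stefan problem. First we need a linear estimate. Let $\|\cdot\|$ be the norm of $L^2(0,1)$, and put
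\[\mathbb X:=H^1(0,S;L^2(0,1))\cap L^2(0,S;H^2\cap H^1_0(0,1))\subset C([0,S];H^1_0(0,1)).\]
For $\psi\in\mathbb X$, write $\Gamma\psi(s):=(\psi_y(s,0),\psi_y(s,1))$.

\begin{lemma}\label{lin}
Consider the following system for $(\psi,\xi)\in\mathbb X\times H^1(0,S;\R^2)$:
\begin{align*}
\psi_s&=A\psi_{yy}+E_1\psi_y+E_2\psi+E_3\cdot\Gamma\psi+E_4\cdot\xi+h,\\
\xi'&=E_5\Gamma\psi+E_6\xi+j.
\end{align*}
Suppose that $A>0$, that $A$, $1/A$, $E_1$, $E_2$, $E_5$ and $E_6$ are bounded, that $\|E_3(s)\|$ is bounded, and that $\|E_4(s)\|\in L^2(0,S)$. Then for all square-integrable $h,j$ and all initial values in $H^1_0\times\R^2$ there is a unique solution, and it depends continuously on these data.
\end{lemma}

\begin{proof}
Multiply the first equation by $-\psi_{yy}$ and the second by $\xi$. Using $|\Gamma\psi|\le\ep\|\psi_{yy}\|+K_\ep\|\psi_y\|$, we find that $\mathcal E:=\|\psi_y\|^2+|\xi|^2$ satisfies
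\[\mathcal E'+\kappa\|\psi_{yy}\|^2\le K(1+\|E_4\|^2)\mathcal E+K(\|h\|^2+|j|^2)\]
for some $\kappa>0$. Gronwall's lemma and the equations then bound the solution in terms of the data. The bound is uniform along the segment joining the coefficients to $A=1$, $E_i=0$, where the system is uniquely solvable. The method of continuity finishes the proof.
\end{proof}

\begin{theorem}\label{analytic}
The boundaries are real-analytic on $(0,T)$ and satisfy
\begin{equation}\label{stefan}
w_\pi(t,b_i(t))=2f(t,b_i(t))\,b_i'(t),\qquad i=1,2.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t_1\in(0,T)$. For $s\in(t_1-T,t_1)$ and $y\in[0,1]$, put
\[p_i(s):=b_i(t_1-s),\qquad z(s,y):=w\big(t_1-s,(1-y)p_1(s)+yp_2(s)\big).\]
Then $z$ is continuous, vanishes for $y\in\{0,1\}$, and satisfies almost everywhere
\begin{equation}\label{flat}
z_s=\frac{\sigma^2}{2(p_2-p_1)^2}z_{yy}+\frac{(1-y)p_1'+yp_2'}{p_2-p_1}z_y-\frac{2\sigma_t}{\sigma}z+\sigma^2f_t .
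\end{equation}

\emph{Step 1: $z$ has the regularity of $\mathbb X$ on compact $s$-intervals.} On such an interval the coefficients of \eqref{flat} are bounded, by Proposition~\ref{fit}. Let $\chi(s)$ be a smooth cut-off that vanishes at the left endpoint. Then $\chi z$ solves a linear equation with bounded right-hand side and zero initial and boundary values. By Lemma~\ref{lin}, this problem also has a solution $\psi\in\mathbb X$. The difference $\psi-\chi z$ is continuous and vanishes on the parabolic boundary. In the variables $(t,\pi)$ it is a distributional solution of the homogeneous version of \eqref{weq}, so it is smooth in the interior. It vanishes by the maximum principle.

\emph{Step 2: \eqref{stefan} holds almost everywhere.} For small $\ep$, the function $t\mapsto v_\pi(t,b_1(t)+\ep)$ is locally Lipschitz, with derivative $w_\pi+b_1'v_{\pi\pi}$. As $\ep\downarrow0$, the function tends to $1$ by smooth fit. By \eqref{pde}, $v_{\pi\pi}$ tends boundedly to $-2f(t,b_1(t))$, and by Step 1, $w_\pi$ tends to its boundary trace in $L^2_{\rm loc}$. The limit of the derivative must therefore vanish. The same argument applies to $b_2$. In the new variables,
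\begin{equation}\label{flatb}
p_i'=-\frac{z_y(s,i-1)}{2f(t_1-s,p_i)\,(p_2-p_1)},\qquad i=1,2.
\end{equation}
In particular, $\Gamma z$ is locally bounded.

\emph{Step 3: the parameter trick.} Substitute \eqref{flatb} into \eqref{flat}, and write the resulting system as $(z,p)'=\mathcal G(s,z,p)$. Fix $S\in(0,t_1)$. For $(\lambda,\psi,\xi)$ near $(1,z,p)$ in $\R\times\mathbb X\times H^1(0,S;\R^2)$, define
\[\mathcal N(\lambda,\psi,\xi):=\big((\psi,\xi)'-\lambda\,\mathcal G(\lambda s,\psi,\xi),\ (\psi,\xi)(0)-(z,p)(0)\big),\]
with values in the space of data of Lemma~\ref{lin}.

This map is analytic. Indeed, the terms of $\mathcal G$ are $1$, $\psi$, $\psi_{yy}$, $\Gamma\psi$ and $(\Gamma\psi)\psi_y$, multiplied by real-analytic functions of $(\lambda s,y,\xi(s))$. These multipliers depend analytically on $(\lambda,\xi)$ in the supremum norm, because $H^1\subset C$. The bilinear term is bounded into $L^2$, because $\Gamma\psi\in L^2(0,S)$ and $\|\psi_y(s)\|$ is bounded.

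The derivative of $\mathcal N$ in $(\psi,\xi)$ at $(1,z,p)$ has the form considered in Lemma~\ref{lin}: $\Gamma z$ and $\|z_y(s)\|$ are bounded, and $z_{yy}$ enters only $E_4$. It is thus an isomorphism. By the analytic implicit function theorem \cite[Section 15]{De}, the zeros of $\mathcal N$ near $(1,z,p)$ form an analytic curve parametrised by $\lambda$.

The dilation $s\mapsto(z,p)(\lambda s)$ is a zero of $\mathcal N(\lambda,\cdot)$, and it depends continuously on $\lambda$ by Step 1. It therefore coincides with this curve, and $\lambda\mapsto p(\lambda S)$ is analytic near $1$. So $b_1$ and $b_2$ are analytic near the arbitrary point $t_1-S$. By Schauder theory, $w$ is then smooth up to the boundaries, and \eqref{stefan} holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Only the signs of $b_i'$ remain to be determined. By Proposition~\ref{coeff}, the right-hand side of \eqref{weq} is non-positive. Suppose that $w$ vanishes at some $(t_0,\pi_0)\in\C$. The strong maximum principle gives $w=0$ on $\C\cap\{t\ge t_0\}$. Then $f_t=0$ there by \eqref{weq}, so $\mu$ is a two-point distribution. Moreover, the boundaries are constant on $[t_0,T)$ by \eqref{stefan}, so $T=\infty$ by Proposition~\ref{fit}. In this case the problem is time-homogeneous.

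In every other case $w>0$ in $\C$. Hopf's boundary point lemma \cite[Chapter II]{Li} and \eqref{stefan} then give $b_1'>0>b_2'$.
\end{proof}

\begin{remark}
The posterior expectation of the signed loss is
\[M:=(F_+-F_-)/F=c(2\pi-1)/k(t,\pi).\]
It is increasing in $\pi$, and $|M|$ is non-increasing in $t$ by Proposition~\ref{coeff}. Hence Theorem~\ref{main} implies that the boundaries for $M$ are monotone too. To see the difference, take $\ell(b)=|b|$ and the prior $N(0,1/t_0)$, and let $x_2(t):=x(t,b_2(t))$. Monotonicity for $M$ says that $x_2(t)/(t+t_0)$ decreases. Monotonicity for $\Pi$ says that $x_2(t)/\sqrt{t+t_0}$ does.
\end{remark}

\section{Characterisation by integral equations}\label{S5}

For a pair $(c_1,c_2)$ as in Theorem~\ref{main}(iii), let $\tilde\C$ be the open region between the two curves. Define
\[\tilde v(t,\pi):=\E^\Q_{t,\pi}\Big[g(\Pi_T)+\int_t^T(k\Ind_{\tilde\C})(s,\Pi_s)\ud s\Big]\in[0,\infty],\]
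and set $\tilde v(T,\Pi_T):=g(\Pi_T)$. Since all terms are non-negative, the strong Markov property gives
\begin{equation}\label{SM}
\tilde v(t,\pi)=\E^\Q_{t,\pi}\Big[\tilde v(\eta,\Pi_\eta)+\int_t^\eta(k\Ind_{\tilde\C})(s,\Pi_s)\ud s\Big]
\end{equation}
for every stopping time $\eta$ with values in $[t,T]$, even if $\eta=\infty$ with positive probability. This identity replaces the optional sampling step that obstructed the case $T=\infty$ in \cite{EV}.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Section~\ref{S4}, the weak derivatives $v_t$ and $v_{\pi\pi}$ are locally bounded, $|v_\pi|\le1$, and $v_t+\frac12\sigma^2v_{\pi\pi}=-k\Ind_\C$ almost everywhere. The It\^o--Krylov formula \cite[Section 2.10]{Kr} gives, for $t<S<T$,
\[v(t,\pi)=\E^\Q_{t,\pi}\Big[v(S,\Pi_S)+\int_t^S(k\Ind_\C)(s,\Pi_s)\ud s\Big].\]
As $S\uparrow T$, we have $v(S,\Pi_S)\to g(\Pi_T)$; for $T=\infty$ this follows from $0\le v\le g$. Hence
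\begin{equation}\label{rep}
v(t,\pi)=\E^\Q_{t,\pi}\Big[g(\Pi_T)+\int_t^T(k\Ind_\C)(s,\Pi_s)\ud s\Big],
\end{equation}
and taking $\pi=b_i(t)$ shows that $(b_1,b_2)$ solves \eqref{IE}.

Now let $(c_1,c_2)$ be any continuous solution, so that $\tilde v=g$ on both curves. All hitting times below are capped at $T$.

\emph{Claim 1: $\tilde v=g$ outside $\tilde\C$.} Let $\pi\le c_1(t)$, and let $\eta$ be the hitting time of $c_1$. Then $\Pi_\eta\le1/2$ and $\tilde v(\eta,\Pi_\eta)=g(\Pi_\eta)=\Pi_\eta$, also on $\{\eta=T\}$. As $\Pi$ is a bounded martingale, \eqref{SM} gives $\tilde v(t,\pi)=\pi$. The case $\pi\ge c_2(t)$ is symmetric.

\emph{Claim 2: $\tilde v\ge v$.} Let $\eta$ be the exit time from $\tilde\C$. By \eqref{SM} and Claim 1,
\[\tilde v(t,\pi)=\E^\Q\Big[g(\Pi_\eta)+\int_t^\eta k(s,\Pi_s)\ud s\Big].\]
This is the limit of the costs of $\eta\wedge n$ in \eqref{v}, so it is at least $v(t,\pi)$.

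\emph{Claim 3: $\tilde\C\subset\C$.} Suppose that $c_1(t)<b_1(t)$. Start from $\pi=c_1(t)$, and let $\eta$ be the hitting time of $b_1$. By Claim 2, $\tilde v(\eta,\Pi_\eta)\ge v(\eta,\Pi_\eta)=\Pi_\eta$. So \eqref{SM} gives
\[\pi\ge\pi+\E^\Q\Big[\int_t^\eta(k\Ind_{\tilde\C})(s,\Pi_s)\ud s\Big].\]
But the last expectation is positive, because the non-degenerate diffusion $\Pi$ enters the open set $\{c_1<\pi<b_1\}$ before $\eta$ with positive probability. Thus $c_1\ge b_1$, and likewise $c_2\le b_2$.

Claim 3 and \eqref{rep} give $\tilde v\le v$, so $\tilde v=v$. Hence $v=g$ on the curves $c_i$, and $c_i(t)\notin\C_t$. Together with Claim 3, this forces $c_i=b_i$.
\end{proof}

\begin{remark}
The kernels are explicit for every prior. With $x_i(t):=x(t,b_i(t))$ and $T=\infty$, system \eqref{IE} reads
\[\gamma(t,x_i(t))=c\int_t^\infty\P_{t,x_i(t)}\big(x_1(s)<X_s<x_2(s)\big)\ud s,\]
and under $\P_{t,x}$ the law of $X_s$ is the $\mu_{t,x}$-mixture of the laws $N(x+b(s-t),s-t)$.
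\end{remark}

\section{Losses that are not monotone}\label{S6}

From now on $T=\infty$ and $\ell$ is arbitrary, subject to \eqref{ass}. Section~\ref{S2} and the time change remain valid, and so does the proof that $1/2\in\C_t$. We allow unnormalised priors, and put $U:=F_+\wedge F_--FV\ge0$, so that $\C=\{U>0\}$. The following is the usual non-degeneracy estimate for obstacle problems.

\begin{lemma}\label{nondeg}
Suppose that $(t,x)\in\C$ and that $D:=[t,t+r^2]\times[x-r,x+r]$ does not meet the indifference curve. Then $\max_DU\ge\frac12cr^2\min_DF$.
\end{lemma}

\begin{proof}
Let $X$ be a driftless Brownian motion started at $(t,x)$, and stop it when it leaves $\C$ or $D$. By Lemma~\ref{basic} and a change of measure, $U(s,X_s)-c\int_t^sF$ is a martingale. Hence
\[U(s,X_s)-\tfrac12c\big(\min\nolimits_DF\big)\big((X_s-x)^2+s-t\big)\]
is a bounded submartingale with a positive initial value. It is non-positive where $U=0$, so it is positive at some exit point from $D$. At such a point $(X_s-x)^2+s-t\ge r^2$.
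\end{proof}

\begin{proposition}\label{split}
Let $-\beta<0\le a_1<a_2$, and suppose that $\ell(-\beta)>0$, $\ell(a_1)>0$ and $\ell(a_2)=0$. Then there are a prior on these three points and a cost $c$ for which $\C_1$ is not an interval.
\end{proposition}

\begin{proof}
Take $\mu=\delta_{-\beta}+\delta_{a_1}+(N/c)\delta_{a_2}$. The functions $F_\pm$ and $x_0$ do not depend on $N$ or $c$. Fix a rectangle $[1,2]\times[x'-1,x'+1]$ below the indifference curve. We have $U\le F_+$ and $cF\ge Ne_{a_2}$. By Lemma~\ref{nondeg}, we can fix $N$ so large that $(1,x')\notin\C$ for every $c$.

Starting from $(1,x)$, observe for a time $x^2$, and accept $H_1$ if the increment of $X$ exceeds $a_1x^2$. With $\Phi$ the standard normal distribution function, \eqref{linear} gives, at $(1,x)$,
\[FV\le\tfrac12F_++\Phi\big(-(a_1+\beta)|x|\big)F_-+Nx^2e_{a_2}+cx^2(e_{-\beta}+e_{a_1}).\]
The second and third terms are $o(F_+)$ as $x\to-\infty$. Choosing first $x<x'$ and then $c$ small, we obtain $FV<F_+$. Thus $(1,x)$ and $(1,x_0(1))$ belong to $\C$, while the point $(1,x')$ between them does not.
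\end{proof}

\begin{theorem}\label{necessary}
Suppose that $\ell$ does not vanish identically on either half-line. The sections $\C_t$ are non-increasing in $t$ for all priors satisfying \eqref{ass} and all $c>0$ if and only if $\ell$ is monotone. For the `only if' part, three-point priors suffice.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{shape}. Conversely, suppose that the sections shrink for all three-point priors and all $c$. As in the proof of Proposition~\ref{shape}, they are then intervals. By Proposition~\ref{split} and its mirror image, once $\ell$ is positive on a half-line it stays positive further from the origin.

Assume that $\ell(a_1)>\ell(a_2)$ for some $0\le a_1<a_2$; the negative half-line is treated in the same way. Then $\ell(a_2)>0$, and we can fix $\beta$ so large that $\ell(-\beta)>0$ and
\begin{equation}\label{beta}
\ell(a_1)(a_1+\beta)^2>\ell(a_2)(a_2+\beta)^2 .
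\end{equation}

Consider first a prior on $\{-\beta,a\}$, with $a\in\{a_1,a_2\}$. On two points $\ell$ agrees with a monotone loss, so Theorem~\ref{main} applies. The boundaries $b_1^a,b_2^a$ are constant, and
\[f=\frac{\kappa_+}{\pi(1-\pi)^2}+\frac{\kappa_-}{\pi^2(1-\pi)},\quad\kappa_+=\frac{c}{\ell(a)(a+\beta)^2},\quad\kappa_-=\frac c{\ell(-\beta)(a+\beta)^2}.\]
Integrating $v_{\pi\pi}=-2f$ against $\pi$ and $1-\pi$, and using smooth fit, gives
\[2\kappa_+\Big(\frac1{1-b^a_2}-\frac1{1-b^a_1}\Big)+2\kappa_-\Lambda=1=2\kappa_-\Big(\frac1{b^a_1}-\frac1{b^a_2}\Big)+2\kappa_+\Lambda,\]
where $\Lambda=\log\big(b^a_2(1-b^a_1)/(b^a_1(1-b^a_2))\big)>0$. As $c\to0$, these identities show that $1/b^a_1$ and $1/(1-b^a_2)$ are $O(1/c)$. So $\Lambda=O(\log(1/c))$ and $1-b_2^a\sim2\kappa_+$. By \eqref{beta}, we can fix $c$ and $p$ with $b_2^{a_2}<p<b_2^{a_1}$.

Now take $\mu_\ep=\delta_{-\beta}+\delta_{a_2}+\ep\delta_{a_1}$. For $\ep=0$, the function $U$ vanishes near $(1,x(1,p))$. By \eqref{linear}, adding mass can only increase $FV$, while $F_\pm$ converge locally uniformly as $\ep\to0$. So $U\to0$ uniformly near that point, and Lemma~\ref{nondeg} gives $p\notin\C_1$ for some small $\ep>0$. Fix this $\ep$.

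Along the curve $x(t,p)$ the ratio $F_+/F_-$ is constant, so $e_{a_1}/e_{-\beta}$ is bounded. This means that $x(t,p)\le(a_1-\beta)t/2+K$, and hence $e_{a_2}/e_{a_1}\to0$ as $t\to\infty$. The posterior thus converges to the prior on $\{-\beta,a_1\}$ for which $\Pi=p$. For that prior, Wald's test is strictly better than stopping at once, since $1/2<p<b_2^{a_1}$. Its expected duration is finite under every drift, so it is also strictly better at $(t,p)$ for large $t$. Hence $p\in\C_t\setminus\C_1$, a contradiction.
\end{proof}

\section{Long-term asymptotics for an arbitrary loss}\label{S7}

Put $J:=\partial_x(F_+-F_-)=\int|b|\ell(b)e_b\,\mu(\mathrm db)$ and
\[\Delta(t):=\frac{J}{4cF}(t,x_0(t))=\frac1{4c}\E_{t,x_0(t)}\big[|B|\ell(B)\big].\]

\begin{lemma}\label{bounds}
For large $t$ and $|x-x_0(t)|\le1$, the quantities $\E_{t,x}[B]$, $x_0'(t)$ and $\Delta'(t)/\Delta(t)$ are bounded.
\end{lemma}

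\begin{proof}
Choose $L$ such that $\ell\mu$ charges both $[-L,0)$ and $[0,L]$. Along $x=Lt$, $F_+$ is bounded away from zero and $F_-\to0$. Along $x=-Lt$, $F_+$ is bounded and $F_-\to\infty$. So $|x_0(t)|\le Lt$ for large $t$.

Let $\nu$ be $\mu$ or $|b|\ell\mu$, and choose $r$ with $\nu([-r,r])>0$. For $t\ge1$ and $|x|\le(L+1)t$, there are constants $m$ and $r'$ such that
\[e_b\ge e^{-mt}\ \text{ for }|b|\le r,\qquad e_b\le e^{-mt}e^{-b^2/4}\ \text{ for }|b|\ge r'.\]
Hence $\int(1+b^2)e_b\ud\nu\le K\int e_b\ud\nu$ on this set. This bounds the first derivatives of $\log F$ and $\log J$, including $\E_{t,x}[B]=\partial_x\log F$. It also bounds $x_0'=(2J)^{-1}\int b|b|\ell e_b\ud\mu$. The bound for $\Delta'/\Delta$ follows.
\end{proof}

We compare $V$ with explicit sub- and supersolutions, in the spirit of \cite{B}.

\begin{theorem}\label{asymptotics}
Let $I_t:=\{x-x_0(t):(t,x)\in\C\}$. The diameter of $I_t$ tends to zero as $t\to\infty$ if and only if $\Delta(t)\to0$. In that case there is a constant $K$ such that, for all large $t$,
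\[\{|z|<\Delta(t)-K\Delta(t)^2\}\subset I_t\subset\{|z|<\Delta(t)+K\Delta(t)^2\}.\]
\end{theorem}

\begin{proof}
We work under $\P_{t,x}$ with $t$ large. The process $Z_s:=X_s-x_0(s)$ has unit volatility, and by Lemma~\ref{bounds} its drift is bounded while $|Z|\le1$. Let $L$ be its local time at zero. The processes $(F_\pm/F)(s,X_s)$ are martingales, and $\partial_x\gamma$ jumps by $-4c\Delta$ across the indifference curve. By the It\^o--Tanaka formula, $\gamma(s,X_s)+2c\int\Delta\ud L$ is a local martingale.

Let $\alpha(s)\in[1/2,2]$ and $m(s)\in[0,1]$ be smooth, with $|\alpha'|,|m'|\le1$. Put
\[\phi(s,z):=\alpha(s)\,(m(s)-|z|)_+^2,\qquad\Xi_s:=\gamma(s,X_s)-c\phi(s,Z_s)+c(s-t).\]
Up to a local martingale,
\begin{equation}\label{drift}
\mathrm d\Xi_s=2c(\alpha m-\Delta)\ud L_s+c\big(1-(\alpha+\varrho_s)\Ind_{\{|Z_s|<m\}}\big)\ud s,
\end{equation}
where $|\varrho_s|\le K_1m(s)$ and $K_1$ does not depend on $\alpha$ or $m$. Optional sampling is justified below, since $\phi$ is bounded and $\gamma(s,X_s)$ is dominated by a uniformly integrable martingale.

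Suppose that $\Delta\to0$. Choose $\alpha=1\mp2K_1\Delta$ and $m=\Delta/\alpha$, which are admissible for large $t$ by Lemma~\ref{bounds}. Then the local time term in \eqref{drift} vanishes, and $|\varrho|\le2K_1\Delta$.

With the minus sign, $\Xi$ is a submartingale, so $V\ge\gamma-c\phi$. Hence it is optimal to stop where $|z|\ge m$. With the plus sign, $\Xi$ is a supermartingale up to the first time $\eta$ at which $|Z|=m$. In particular $\eta$ has finite mean, and stopping at $\eta$ gives $V\le\gamma-c\phi<\gamma$ where $|z|<m$. In both cases $m=\Delta+O(\Delta^2)$, which proves the inclusions.

Conversely, suppose that $\Delta(t_n)\ge\Delta_0>0$ along a sequence $t_n\to\infty$. By Lemma~\ref{bounds}, there is an $\ep\in(0,1)$, independent of $n$, such that $K_1\ep\le1$ and $\Delta\ge2\ep$ on $[t_n,t_n+\ep]$. Take $\alpha=2$ and $m(s)=\ep-(s-t_n)$. Both terms of \eqref{drift} are then non-positive until $|Z|$ reaches $m$. As before, this gives $(-\ep,\ep)\subset I_{t_n}$.
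\end{proof}

\begin{remark}
We have $\Delta(t)=\sigma(t,1/2)/(2k(t,1/2))$, which is non-increasing when $\ell$ is monotone. For $\ell\equiv1$, the condition $\Delta\to0$ is the case in which \cite[Theorem 6.3]{EV} shows that both boundaries tend to $1/2$. Theorem~\ref{asymptotics} supplies the rate.
\end{remark}

\begin{example}[Power losses]
Let $\ell(b)=|b|^p$ with $p\ge0$, and let $\mu$ satisfy \eqref{ass} and have a density that is continuous and positive at zero. The substitution $b=u/\sqrt t$ in $F_\pm$ shows that $x_0(t)=o(\sqrt t)$. The same substitution in $F$ and $J$ then gives, with $N$ standard normal,
\[x_2(t)-x_0(t)\sim x_0(t)-x_1(t)\sim\frac{\E|N|^{p+1}}{4c}\,t^{-(p+1)/2}.\]
For $p=1$ this is $1/(4ct)$. The leading term found in \cite{BC} for Chernoff's problem with a normal prior is therefore the same for all such priors.
\end{example}

\end{document}
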